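\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Rep}{\mathcal{R}}
\DeclareMathOperator{\triv}{triv}

\title{Kernels, orbits and the critical theorem for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swartz, Wentworth-Nice and Xue showed that a subgroup $\cH$ of a product $\cG$ of finite groups determines a polymatroid for which the Crapo-Rota critical theorem holds, and that the representation $\C[\cG/\cH]$ satisfies a dual critical theorem. We prove both without flats or M\"obius functions. The first follows by inclusion-exclusion from the order of a kernel, and the second from a count of orbits. The same method gives their theorems on hypergraphs and group codes. The orbits also yield a closed formula for the top-dimensional combinatorial Laplacian of the associated quotient space, which removes a hypothesis from their description of its spectrum.
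\end{abstract}

\section{Introduction}

In 1932 Whitney counted the proper colorings of a graph by inclusion-exclusion over its sets of edges \cite{Wh}. Crapo and Rota later placed graph coloring inside linear algebra over finite fields \cite{CR}. Their critical theorem starts with a subspace $W$ of $\mathbb{F}_q^E$ and asks how many $k$-tuples of vectors in $W$ have no common zero coordinate. The answer is the characteristic polynomial of the matroid of $W$ evaluated at $q^k$.

Swartz, Wentworth-Nice and Xue \cite{SWX} carried this over to an arbitrary subgroup $\cH$ of a product $\cG$ of finite groups. They showed that the orders of the projections of $\cH$ define a polymatroid, and that its characteristic polynomial counts the tuples in $\cH$ with no common identity coordinate \cite[Theorems 3.1 and 7.2]{SWX}. Their paper contains many results, and this is the one we regard as its main theorem. It is Theorem \ref{main} below.

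The proof in \cite{SWX} passes through the lattice of flats. One shows that the identity coordinates of an element form a flat, sets aside the case of loops, applies M\"obius inversion in the lattice, and then quotes a formula which identifies the resulting sum with the characteristic polynomial. Our purpose is to show that all four steps can be omitted. Up to sign, each term in the definition of the characteristic polynomial at $b^k$ already counts the $k$-tuples in a kernel, so Whitney's argument applies directly.

The other enumerative and spectral results announced in the introduction of \cite{SWX} can be shortened as well. We prove each of them in at least its original generality.

\begin{itemize}
\item The dual critical theorem follows from counting the orbits of a normal subgroup of $\cG$ on $\cG/\cH$. This count takes the place of four results on flats, coloops and extensions of representations \cite[9.6, 9.11, 9.12, 9.13]{SWX} and a second M\"obius inversion. (Theorem \ref{dual})

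\item The coloring and flow formulas for hypergraphs need neither totally unimodular matrices nor a realization of a dual matroid. (Theorem \ref{hypergraphs})

\item Greene's theorem for $\cH$ and for its dual come from one substitution, with no deletion/contraction. (Theorem \ref{Greene})

\item The top-dimensional Laplacian of the quotient space $X/\cH$ is multiplication by an explicit element of the group algebra of $\cG$. Its spectrum and kernel can be read off for every $\cH$. We use no induction, no formula for the spectrum of a join, and no theorem on the homology of orbit spaces. (Theorem \ref{Laplacian})
\end{itemize}

The results of \cite{SWX} on representability and excluded minors are independent of these, and we do not treat them.

Several of the ingredients are old. For abelian groups the critical theorem and its dual have a forerunner in the work of Kung, Murty and Rota \cite{KMR}. The submodularity of logarithms of subgroup indices is well known in information theory \cite{CY}. We include the standard argument for completeness and claim no improvement on it. For additive codes, Alfarano \cite{Al} expresses the rank function and the characteristic polynomial through the same kernels that we use, and gives a direct proof of the critical theorem. Lemma \ref{sieve} is the classical sieve. Its case $k=1$ appears in probabilistic language in Wentworth-Nice's proof of the dual Greene theorem \cite{We}, which adapts an argument of Xue \cite{Xu} and relies on the extension lemma of \cite{SWX}. Chan, Grant and Britz \cite{CGB} proved a Greene theorem for quasi-uniform codes, a class which contains group codes. Finally, Bailey and Cameron \cite{BC} found the spectrum of the diagonal graph by splitting its adjacency matrix into commuting pieces, each coming from a partition of the vertices. Our formula for the Laplacian is a splitting of the same kind.

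What we add is the observation that these elementary tools, together with the orbit count, prove the theorems of \cite{SWX} for all finite groups. Apart from basic group theory and linear algebra, the only result we use without proof is Maschke's theorem: a finite-dimensional complex representation of a finite group is a direct sum of irreducible ones \cite{Se}.

\section{Polymatroids and zero sets}

Throughout, $E$ is a set with $n$ elements and $k$ is a positive integer. A {\bf polymatroid} $P=(E,r)$ is given by a function $r:2^E\to\R_{\ge0}$ which vanishes on $\emptyset$, is weakly increasing, and is {\bf submodular}:
$$r(S)+r(T)\ge r(S\cup T)+r(S\cap T).$$
Its {\bf characteristic polynomial}, whose exponents need not be integers, is
$$\chi_P(t)=\sum_{S\subseteq E}(-1)^{|S|}\,t^{r(E)-r(S)}.$$

Suppose we are given numbers $a_x\ge r(\{x\})$ for $x\in E$, and write $a(S)=\sum_{x\in S}a_x$. The {\bf $a$-dual} of $P$ is $P^\ast=(E,r^\ast)$, where $r^\ast(S)=r(E-S)+a(S)-r(E)$. We will use this definition in the form
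\begin{equation}\label{corank}
r^\ast(E)-r^\ast(S)=a(E-S)-r(E-S).
\end{equation}

In each of our counting problems there is a finite set $\Omega$, and every $\omega\in\Omega$ is assigned a subset $Z(\omega)$ of $E$, its {\bf zero set}. Put
$$N(S)=|\{\omega\in\Omega: S\subseteq Z(\omega)\}|.$$

\begin{lem}[Inclusion-exclusion]\label{sieve}
As polynomials in $z$,
$$\sum_{S\subseteq E}z^{|S|}N(S)^k=\sum_{(\omega_1,\dots,\omega_k)\in\Omega^k}(1+z)^{|Z(\omega_1)\cap\cdots\cap Z(\omega_k)|}.$$
In particular, $\sum_S(-1)^{|S|}N(S)^k$ is the number of $k$-tuples whose zero sets have empty intersection.
\end{lem}

\begin{proof}
Both sides are the sum of $z^{|S|}$ over all $(S,\omega_1,\dots,\omega_k)$ with $S$ contained in every $Z(\omega_j)$. For the last statement set $z=-1$.
\end{proof}

\section{From kernels to the critical theorem}

We follow the notation of \cite{SWX}. Fix a real number $b>1$, a finite group $\Gamma_x$ for each $x\in E$, and a subgroup $\cH$ of $\cG=\prod_{x\in E}\Gamma_x$. The $\Gamma_x$ may be nonabelian and may differ from one another. Let $\pi_S$ be the projection of $\cG$ onto $\cG_S=\prod_{x\in S}\Gamma_x$, and set
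$$\cH_S=\pi_S(\cH),\qquad r(S)=\log_b|\cH_S|,\qquad P=P(\cH,b)=(E,r).$$
The zero set of $h\in\cH$ is $I(h)=\{x\in E:h_x=1\}$.

\begin{thm}[Critical theorem for finite groups]\label{main}
$P$ is a polymatroid, and
\begin{equation}\label{critical}
\chi_P(b^k)=|\{(h_1,\dots,h_k)\in\cH^k: I(h_1)\cap\cdots\cap I(h_k)=\emptyset\}|.
\end{equation}
\end{thm}

\begin{proof}
The elements $h\in\cH$ with $S\subseteq I(h)$ form the kernel $\cK_S$ of the surjection $\pi_S:\cH\to\cH_S$. So, for $\Omega=\cH$,
\begin{equation}\label{kernel}
N(S)=|\cK_S|=|\cH|/|\cH_S|=b^{r(E)-r(S)}.
\end{equation}
Thus $\chi_P(b^k)=\sum_S(-1)^{|S|}N(S)^k$, and Lemma \ref{sieve} gives (\ref{critical}).

Clearly $r(\emptyset)=0$ and $r$ is weakly increasing. Since $\cK_S\cap\cK_T=\cK_{S\cup T}$ and $\cK_S\cK_T\subseteq\cK_{S\cap T}$,
$$|\cK_S|\,|\cK_T|=|\cK_S\cap\cK_T|\,|\cK_S\cK_T|\le|\cK_{S\cup T}|\,|\cK_{S\cap T}|.$$
By (\ref{kernel}), this is submodularity.
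\end{proof}

Notice that the proof of (\ref{critical}) did not use the polymatroid axioms. When $\cH$ is a subspace of $\mathbb{F}_q^E$ and $b=q$, it is the theorem of Crapo and Rota.

\section{From orbits to the dual critical theorem}

Over a field, the dual matroid is realized by the orthogonal complement. Its replacement in \cite{SWX} is the permutation representation $\C[\cG/\cH]$, in which $\cG$ multiplies the cosets $g\cH$ on the left. Fix a decomposition of this space into irreducible subrepresentations, and let $\Rep(\cH)$ be the list of summands. Isomorphic summands are listed separately.

We identify $\Gamma_x$ and $\cG_S$ with the corresponding normal subgroups of $\cG$. For $\rho\in\Rep(\cH)$ let
$$\triv(\rho)=\{x\in E:\Gamma_x\text{ acts trivially on }\rho\}.$$
If $\rho$ is written as $\bigotimes_x\rho_x$, as it is in \cite{SWX}, these are the $x$ for which $\rho_x$ is trivial. Let $P^\ast$ be the $a$-dual of $P$ for $a_x=\log_b|\Gamma_x|$. The next theorem is \cite[Theorem 9.16]{SWX}.

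\begin{thm}[Dual critical theorem]\label{dual}
$$\chi_{P^\ast}(b^k)=\sum\ \prod_{j=1}^k\dim\rho_j,$$
where the sum is over all $(\rho_1,\dots,\rho_k)\in\Rep(\cH)^k$ with $\bigcap_j\triv(\rho_j)=\emptyset$.
\end{thm}

\begin{proof}
We compute in two ways the dimension of the space of vectors in $\C[\cG/\cH]$ fixed by $\cG_S$. A vector is fixed when its coefficients are constant on orbits, so the dimension is the number of orbits. As $\cG_S$ is the kernel of $\pi_{E-S}$,
\begin{equation}\label{fibers}
\text{the $\cG_S$-orbits are the fibers of the surjection }\cG/\cH\to\cG_{E-S}/\cH_{E-S}.
\end{equation}
On the other hand, $\cG_S$ is normal, so its fixed vectors in a summand $\rho$ form a subrepresentation. This is all of $\rho$ if $S\subseteq\triv(\rho)$, and by irreducibility it is zero otherwise. Using (\ref{corank}), we conclude that
\begin{equation}\label{orbits}
\sum_{\rho:\ S\subseteq\triv(\rho)}\dim\rho=|\cG_{E-S}|/|\cH_{E-S}|=b^{r^\ast(E)-r^\ast(S)}.
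\end{equation}

Now choose a basis of each summand $\rho$, give each of its vectors the zero set $\triv(\rho)$, and let $\Omega^\ast$ be the union of these bases. The left side of (\ref{orbits}) is $N(S)$ for $\Omega^\ast$, so Lemma \ref{sieve} finishes the proof.
\end{proof}

Equation (\ref{orbits}) also says that $r^\ast(S)=\log_b N(\emptyset)-\log_b N(S)$. This recovers $r^\ast$ from $\Rep(\cH)$, as in \cite[Proposition 9.20]{SWX}. It shows that $r^\ast$ vanishes on $\emptyset$ and is weakly increasing. Since $r^\ast$ inherits submodularity from $r$, the dual $P^\ast$ is a polymatroid.

\section{Hypergraph colorings and flows}

A {\bf hypergraph} $\Lambda$ has a finite vertex set $V$ and a finite family $E$ of hyperedges. A hyperedge $x$ is a nonempty finite multiset of vertices, of size $|x|$. For $S\subseteq E$, let $B(S)$ be the directed bipartite graph on $V\sqcup S$ with one edge from $x$ to $v$ for each occurrence of $v$ in $x$. Let $\kappa(S)$ be its number of components. In this section only, $P=(E,r)$ is the polymatroid of $\Lambda$, given by $r(S)=|V|-\kappa(S)$, and $P^\ast$ is its $a$-dual for $a_x=|x|-1$. In \cite{SWX} the rank of $S$ is the graphic rank of a union of stars, one spanning each $x\in S$. The definitions agree because the stars connect the same pairs of vertices as $B(S)$ does.

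A coloring of $V$ is {\bf proper} if no hyperedge is monochromatic. For a finite abelian group $\Gamma$, a {\bf $\Gamma$-flow} on a directed graph labels the edges by elements of $\Gamma$ so that the incoming and outgoing sums agree at every node. A $\Gamma$-flow on $\Lambda$ is a $\Gamma$-flow on $B(E)$. It is {\bf nowhere-zero} if every hyperedge is incident to an edge with a nonzero label.

The first formula below is due to Helgason \cite{He}, and the second is \cite[Theorem 8.4]{SWX}.

\begin{thm}\label{hypergraphs}
$\Lambda$ has $\lambda^{\kappa(E)}\chi_P(\lambda)$ proper colorings with $\lambda$ colors, and $\chi_{P^\ast}(|\Gamma|)$ nowhere-zero $\Gamma$-flows.
\end{thm}

\begin{proof}
We apply Lemma \ref{sieve} twice with $k=1$. Let the zero set of a coloring be its set of monochromatic hyperedges. Then $N(S)=\lambda^{\kappa(S)}=\lambda^{\kappa(E)}\lambda^{r(E)-r(S)}$, which gives the first formula.

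Let the zero set of a flow consist of the hyperedges all of whose incident edges are labelled zero. Then $N(S)$ counts the flows on $B(T)$, where $T=E-S$. Arbitrary labels off a maximal forest extend to a unique flow, as one sees by working inward from the leaves. The number of edges of $B(T)$ off such a forest is
$$\sum_{x\in T}|x|-(|V|+|T|)+\kappa(T)=a(T)-r(T).$$
So $N(S)=|\Gamma|^{r^\ast(E)-r^\ast(S)}$ by (\ref{corank}), which gives the second formula.
\end{proof}

\section{Weight enumerators and the Tutte polynomial}

Greene expressed the weight enumerator of a linear code through the Tutte polynomial of its matroid, and deduced the MacWilliams identity \cite{Gr}. For the group versions we return to $P=P(\cH,b)$, with $\cG=\Gamma^n$ and $b=q=|\Gamma|>1$. The {\bf weight enumerators} of $\cH$ and $\Rep(\cH)$ are
$$W_\cH(t)=\sum_{h\in\cH}t^{n-|I(h)|},\qquad W_{\Rep(\cH)}(t)=\sum_{\rho\in\Rep(\cH)}(\dim\rho)\,t^{n-|\triv(\rho)|},$$
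and the {\bf Tutte polynomial} of $P$ is
$$T_P(u,v)=\sum_{S\subseteq E}(u-1)^{r(E)-r(S)}(v-1)^{|S|-r(S)},\qquad u,v>1.$$
The following three formulas are \cite[Theorems 10.3, 10.5 and 10.6]{SWX}. See also \cite{We} and \cite{Xu}.

\begin{thm}[Greene and MacWilliams for groups]\label{Greene}
Let $0<t<1$, and put $D=1+(q-1)t$, $u=D/(1-t)$ and $v=1/t$. Then
\begin{align*}
W_\cH(t)&=(1-t)^{r(E)}\,t^{n-r(E)}\,T_P(u,v),\\
W_{\Rep(\cH)}(t)&=(1-t)^{n-r(E)}\,t^{r(E)}\,T_P(v,u),\\
W_{\Rep(\cH)}(t)&=q^{-r(E)}D^n\,W_\cH\big((1-t)/D\big).
\end{align*}
\end{thm}

\begin{proof}
Set $z=(1-t)/t$, so that $v-1=z$ and $u-1=q/z$. By Lemma \ref{sieve} with $k=1$ and (\ref{kernel}),
$$t^{-n}W_\cH(t)=\sum_{S\subseteq E}z^{|S|}q^{r(E)-r(S)}=z^{r(E)}\,T_P(u,v).$$
This is the first formula. By (\ref{orbits}), the same line holds for $\Rep(\cH)$ and $P^\ast$. Here $r^\ast(E)=n-r(E)$, and replacing $S$ by $E-S$ shows that $T_{P^\ast}(u,v)=T_P(v,u)$. This gives the second formula. Finally, substituting $(1-t)/D$ for $t$ interchanges $u$ and $v$ and turns $1-t$ into $qt/D$. So the first two formulas imply the third.
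\end{proof}

\section{The top-dimensional Laplacian}

Let $E=\{1,\dots,n\}$ with $n\ge1$, and again allow the $\Gamma_x$ and $b$ to be arbitrary. Regard each $\Gamma_x$ as a set of vertices and form the simplicial join $X=\Gamma_1\star\cdots\star\Gamma_n$. An element $h\in\cH$ acts on $X$ by sending $\gamma\in\Gamma_x$ to $\gamma h_x^{-1}$. The quotient $X/\cH$ has one simplex of dimension $|S|-1$ for each $S\subseteq E$ and each coset in $\cG_S/\cH_S$, including the empty face. In particular, its space of top-dimensional chains is $\C[\cG/\cH]$.

Orient the faces by the order on $E$. The top boundary map is then $\partial=\sum_x(-1)^{x-1}\partial_x$, where $\partial_x$ sends a coset to its image in $\cG_{E-\{x\}}/\cH_{E-\{x\}}$. The top-dimensional {\bf combinatorial Laplacian} is $\Delta=\partial^t\partial$, the transpose being taken with respect to the bases of faces.

\begin{thm}\label{Laplacian}
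As an operator on $\C[\cG/\cH]$,
$$\Delta=\sum_{x\in E}\frac{1}{|\Gamma_x\cap\cH|}\sum_{\gamma\in\Gamma_x}\gamma.$$
Consequently, $\Delta$ acts on each summand $\rho\in\Rep(\cH)$ as multiplication by the integer
$$\sum_{x\in\triv(\rho)}[\Gamma_x:\Gamma_x\cap\cH].$$
\end{thm}

\begin{proof}
Different $\partial_x$ involve disjoint sets of faces, so $\Delta=\sum_x\partial_x^t\partial_x$. By (\ref{fibers}), $\partial_x^t\partial_x$ sends a coset $g\cH$ to the sum of the cosets in its $\Gamma_x$-orbit. Since $\Gamma_x$ is normal, the stabilizer of $g\cH$ in $\Gamma_x$ is $g(\Gamma_x\cap\cH)g^{-1}$. Hence $\sum_{\gamma\in\Gamma_x}\gamma g\cH$ contains each coset of the orbit $|\Gamma_x\cap\cH|$ times, which proves the formula.

If $x\in\triv(\rho)$, then $\sum_{\gamma\in\Gamma_x}\gamma$ acts on $\rho$ as $|\Gamma_x|$. Otherwise it acts as zero, because its image is fixed by $\Gamma_x$ and, as we saw in the proof of Theorem \ref{dual}, $\rho$ then has no nonzero $\Gamma_x$-fixed vector.
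\end{proof}

The spectrum is found in \cite[Theorem 11.7 and Corollary 11.8]{SWX} under the hypothesis that $r(E-\{x\})=r(E)$ for every $x$. Since $\Gamma_x\cap\cH=\cK_{E-\{x\}}$, this hypothesis says that all of the groups $\Gamma_x\cap\cH$ are trivial, and our eigenvalue becomes their $\sum_{x\in\triv(\rho)}|\Gamma_x|$. Their eigenvectors in $\C[\cG]$ are obtained from ours by replacing each coset with the sum of its elements.

\begin{example}
Let $\cG=S_3\times S_3$, and let $\cH$ consist of the pairs $(1,\sigma)$ with $\sigma$ even and $((12),\sigma)$ with $\sigma$ odd. The two indices $[\Gamma_x:\Gamma_x\cap\cH]$ are $6$ and $2$, so the hypothesis above fails. Write $1$, $s$ and $\tau$ for the trivial, sign and two-dimensional irreducible representations of $S_3$. Then $\Rep(\cH)=\{1\otimes1,\ \tau\otimes1,\ s\otimes s,\ \tau\otimes s\}$ \cite[Example 9.10]{SWX}, and the eigenvalues of $\Delta$ are $8,2,2,0,0,0$. This can be checked directly, as $X/\cH$ is the star $K_{1,3}$ with every edge doubled.
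\end{example}

We close with \cite[Theorems 11.10 and 11.3]{SWX}.

\begin{cor}
$\dim\tilde H_{n-1}(X/\cH;\C)=\displaystyle\sum_{\rho:\ \triv(\rho)=\emptyset}\dim\rho=\chi_{P^\ast}(b).$
\end{cor}

\begin{proof}
The top reduced homology group is $\ker\partial$, which equals $\ker\Delta$ because $\partial$ is a real matrix. By Theorem \ref{Laplacian} this is the sum of the $\rho\in\Rep(\cH)$ with $\triv(\rho)=\emptyset$. Now use Theorem \ref{dual} with $k=1$.
\end{proof}

\begin{cor}
Let a finite group $\cJ$ act on nonempty finite sets $Y_1,\dots,Y_n$ with kernels $\cJ_1,\dots,\cJ_n$, and suppose that each $\cJ/\cJ_x$ acts freely on $Y_x$. Then the top-dimensional Laplacian of $(Y_1\star\cdots\star Y_n)/\cJ$ has integer eigenvalues.
\end{cor}

\begin{proof}
Suppose $Y_x$ has $l_x$ orbits. Put $\Gamma_x=(\cJ/\cJ_x)\times\Z/l_x\Z$, and let $\phi_x:\cJ\to\Gamma_x$ be the quotient map onto the first factor. Under the action $j\cdot\gamma=\gamma\,\phi_x(j)^{-1}$, the set $\Gamma_x$ consists of $l_x$ free orbits of $\cJ/\cJ_x$, so it is isomorphic to $Y_x$ as a $\cJ$-set. The quotient in question is therefore $X/\cH$, where $\cH$ is the image of $(\phi_1,\dots,\phi_n)$, and Theorem \ref{Laplacian} applies.
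\end{proof}

\end{document}
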